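\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\proof}{{\sc Proof.} \quad}
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\cN}{\mathcal{N}}
\begin{document}
\title{A short proof of large-data solvability in one-dimensional\\
thermoviscoelasticity with temperature-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the system
\[
\left\{\begin{array}{l}
u_{tt} = \big(\gamma(\Theta) u_{xt}\big)_x + au_{xx} - \big(f(\Theta)\big)_x, \\[1mm]
\Theta_t = \Theta_{xx} + \gamma(\Theta) u_{xt}^2 - f(\Theta) u_{xt}
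\end{array}\right.
\]
on a bounded interval. Here $\gamma$ is continuous and lies between two positive constants, and $f$ is continuous,
vanishes at $0$ and grows at most like a power $\alpha<\frac32$.
By a theorem of Winkler, all finite-energy data with nonnegative temperature admit a global weak solution.
We give a short proof of this theorem which does not regularize the system.
One application of Schauder's theorem yields a solution on a time interval determined by the energy alone,
and conservation of energy allows this step to be repeated.
\end{abstract}

\section{Introduction}

The equations
\begin{equation}\label{sys}
\left\{\begin{array}{l}
u_{tt} = \big(\gamma(\Theta) u_{xt}\big)_x + au_{xx} - \big(f(\Theta)\big)_x, \\[1mm]
\Theta_t = \Theta_{xx} + \gamma(\Theta) u_{xt}^2 - f(\Theta) u_{xt}
\end{array}\right.
\end{equation}
govern the displacement $u$ and the temperature $\Theta$ of a Kelvin--Voigt rod with viscosity $\gamma(\Theta)$
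and thermal stress $f(\Theta)$.
For viscosities independent of temperature, the large-data theory of such models goes back to
\cite{dafermos} and \cite{dafermos_hsiao}. Multi-dimensional versions with merely integrable heat sources
are treated in \cite{blanchard_guibe} and \cite{roubicek}.

For temperature-dependent $\gamma$, global weak solutions with arbitrary data of finite energy were constructed
by Winkler \cite{winkler}. His proof adds artificial diffusion of fourth and second order, solves the resulting
problems by Amann's theory, and extends their solutions globally through higher-order estimates.
It then derives weighted gradient bounds for the temperature, extracts a limit, and identifies the
limit of the quadratic heat source by means of Steklov averages.
Ma and Guo \cite{ma_guo} have carried this strategy over to a multi-dimensional analogue.
More regular solutions have been obtained under stronger hypotheses in \cite{winkler_regular} and \cite{meyer}.

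{\bf Main results.} \quad
This note gives a direct proof of the main theorem of \cite{winkler} under unchanged assumptions.
We pose (\ref{sys}) in $\Om\times(0,\infty)$, where $\Om$ is a bounded open interval, together with
\begin{equation}\label{ibc}
\left\{\begin{array}{ll}
u=0, \quad \Theta_x=0, & x\in\partial\Om, \ t>0, \\[1mm]
u(x,0)=u_0(x), \quad u_t(x,0)=u_{0t}(x), \quad \Theta(x,0)=\Theta_0(x), \qquad & x\in\Om.
\end{array}\right.
\end{equation}
The notion of solution is that of \cite[Definition 1.1]{winkler}.

\begin{defi}\label{dw}
A pair of functions
\[
u\in C^0([0,\infty);L^1(\Om)) \cap L^1_{loc}([0,\infty);W_0^{1,1}(\Om)),
\qquad
\Theta\in L^1_{loc}([0,\infty);W^{1,1}(\Om))
\]
is a {\em global weak solution} of (\ref{sys})--(\ref{ibc}) if $u(\cdot,0)=u_0$, $\Theta\ge0$ a.e.\ and
$u_t\in L^2_{loc}(\Om\times[0,\infty))$, if $\gamma(\Theta)u_{xt}$, $\gamma(\Theta)u_{xt}^2$, $f(\Theta)$ and
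$f(\Theta)u_{xt}$ belong to $L^1_{loc}(\bom\times[0,\infty))$, if
\begin{equation}\label{wu}
-\int_0^\infty\!\!\io u_t\vp_t - \io u_{0t}\vp(\cdot,0)
= -\int_0^\infty\!\!\io \big(\gamma(\Theta)u_{xt}+au_x-f(\Theta)\big)\vp_x
\end{equation}
for all $\vp\in C_0^\infty(\Om\times[0,\infty))$, and if
\begin{equation}\label{wt}
-\int_0^\infty\!\!\io \Theta\vp_t - \io \Theta_0\vp(\cdot,0)
= -\int_0^\infty\!\!\io \Theta_x\vp_x
+ \int_0^\infty\!\!\io \big(\gamma(\Theta)u_{xt}^2-f(\Theta)u_{xt}\big)\vp
\end{equation}
for all $\vp\in C_0^\infty(\bom\times[0,\infty))$.
\end{defi}

The following is \cite[Theorem 1.2]{winkler}. Its last sentence is an addition which our proof yields at no extra cost.

\begin{theo}\label{main}
Let $\Om\subset\R$ be a bounded open interval and $a>0$. Let $\gamma,f\in C^0([0,\infty))$ satisfy $f(0)=0$ and
\begin{equation}\label{hyp}
k_\gamma\le\gamma(\xi)\le K_\gamma
\quad\mbox{and}\quad
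|f(\xi)|\le K_f(\xi+1)^\alpha
\qquad\mbox{for all } \xi\ge0,
\end{equation}
where $k_\gamma,K_\gamma,K_f>0$ and $\alpha<\frac32$.
Then for all $u_0\in W_0^{1,2}(\Om)$, $u_{0t}\in L^2(\Om)$ and $0\le\Theta_0\in L^1(\Om)$,
the problem (\ref{sys})--(\ref{ibc}) has a global weak solution with
\begin{equation}\label{reg}
\left\{\begin{array}{l}
u\in C^0(\bom\times[0,\infty))\cap L^\infty((0,\infty);W_0^{1,2}(\Om)), \\[1mm]
u_t\in L^\infty((0,\infty);L^2(\Om))\cap L^2_{loc}([0,\infty);W_0^{1,2}(\Om)), \\[1mm]
\Theta\in L^\infty((0,\infty);L^1(\Om))\cap L^q_{loc}(\bom\times[0,\infty))\cap L^r_{loc}([0,\infty);W^{1,r}(\Om))
\end{array}\right.
\end{equation}
for all $q\in[1,3)$ and $r\in[1,\frac32)$.
Moreover, $(u,u_t,\Theta)$ is continuous from $[0,\infty)$ to $W_0^{1,2}(\Om)\times L^2(\Om)\times L^1(\Om)$, and the total energy
\begin{equation}\label{energy}
\frac12\io u_t^2+\frac a2\io u_x^2+\io\Theta
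\end{equation}
is constant in time.
\end{theo}

{\bf Main ideas.} \quad
The condition $\alpha<\frac32$ makes the problem subcritical with respect to (\ref{energy}).
To see this, put $p:=\max\{1,2\alpha\}<3$, prescribe a temperature $\theta$ on $\Om\times(0,T)$,
and solve the two equations in (\ref{sys}) one after the other. Both are then linear, and in terms of space-time integrability,
\[
\theta\in L^p
\quad\longmapsto\quad
h:=\gamma(\theta)u_{xt}^2-f(\theta)u_{xt}\in L^1
\quad\longmapsto\quad
\Theta\in L^p .
\]
The first map is bounded on bounded sets by the linear energy estimate. The same estimate, applied to a difference of two solutions,
shows that it is continuous, and this is all that the quadratic term requires (Section \ref{s2}).
The second map is a convolution with the heat kernel, which is $p$-integrable because $p<3$.
It is therefore compact, and its norm is small when $T$ is small (Section \ref{s3}).
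Hence the composition has a fixed point in the unit ball of $L^p$, for some $T$ depending only on the initial energy.
This fixed point is nonnegative and conserves (\ref{energy}), so the construction can be restarted with the same $T$
(Section \ref{s4}). Conservation of energy is thus the only a priori bound used for the coupled system.

The individual tools are classical. The closest precedent is the work of Blanchard and Guib\'e \cite{blanchard_guibe},
from which we take the idea of a fixed point in the temperature, with the dissipation regarded as an $L^1$ heat source.
They treat viscosities independent of $\Theta$ using renormalized solutions, and their large-data result also
restricts $f$ at negative temperatures.
Continuing local solutions by a conservation law is standard for subcritical equations
(see e.g.\ \cite{cazenave_haraux}).
Our contribution is the observation that combining these two ideas makes all the steps of \cite{winkler} listed above unnecessary.
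Apart from elementary real and functional analysis, we use only Lions' theorem on linear evolution equations and
Schauder's fixed point theorem. Both are stated below.

\section{Preliminaries. The mechanical part at prescribed temperature}\label{s2}

From now on the hypotheses of Theorem \ref{main} on $a$, $\gamma$ and $f$ are in force. We may assume that $\Om=(0,L)$, and we write
\[
Q_T:=\Om\times(0,T),
\qquad
E(u,v):=\frac12\io v^2+\frac a2\io u_x^2,
\qquad
p:=\max\{1,2\alpha\}\in[1,3).
\]
For $\xi<0$ we set $\gamma(\xi):=\gamma(0)$ and $f(\xi):=0$. Since $f(0)=0$, both functions are continuous on $\R$, and
(\ref{hyp}) gives
\begin{equation}\label{growth}
k_\gamma\le\gamma(\xi)\le K_\gamma
\quad\mbox{and}\quad
f^2(\xi)\le 4K_f^2\,(1+|\xi|^p)
\qquad\mbox{for all } \xi\in\R.
\end{equation}
We recall the following result of J.-L.~Lions (\cite[Ch.~XVIII, \S\S 1 and 3]{dautray_lions}; see also \cite[Theorem 10.9]{brezis}).

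\begin{theo}\label{lions}
Let $V$ and $H$ be real separable Hilbert spaces with $V$ densely and continuously embedded in $H$, so that
$V\subset H\subset V^\star$. Let $B(t;\cdot,\cdot)$, $t\in(0,T)$, be bilinear forms on $V$ such that $B(\cdot\,;U,W)$ is measurable and
\[
|B(t;U,W)|\le c_1\|U\|_V\|W\|_V,
\qquad
B(t;U,U)\ge c_2\|U\|_V^2-c_3\|U\|_H^2
\]
for a.e.\ $t$ and all $U,W\in V$, with positive constants $c_1,c_2,c_3$.
Then for each $U_0\in H$ and $\Lambda\in L^2((0,T);V^\star)$ there is exactly one
$U\in C^0([0,T];H)\cap L^2((0,T);V)$ with $U'\in L^2((0,T);V^\star)$ such that $U(0)=U_0$ and
\begin{equation}\label{abstract}
\langle U'(t),W\rangle+B(t;U(t),W)=\langle\Lambda(t),W\rangle
\qquad\mbox{for a.e.\ $t$ and all } W\in V.
\end{equation}
Any two functions $U,W$ of this regularity satisfy
\begin{equation}\label{parts}
(U(t),W(t))_H-(U(0),W(0))_H=\int_0^t\big\{\langle U',W\rangle+\langle W',U\rangle\big\}
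\qquad\mbox{for all } t\in[0,T].
\end{equation}
\end{theo}

Applied on a product space, this settles the viscous wave equation with a measurable viscosity.
The outcome is known (cf.\ \cite{dier_ouhabaz}), and we include its short derivation.

\begin{lem}\label{wave}
Let $T>0$, let $b:Q_T\to[k_\gamma,K_\gamma]$ be measurable, and let $F\in L^2(Q_T)$, $u_0\in W_0^{1,2}(\Om)$ and $v_0\in L^2(\Om)$.
Then there is exactly one pair
\begin{equation}\label{class}
u\in C^0([0,T];W_0^{1,2}(\Om)),
\qquad
v\in C^0([0,T];L^2(\Om))\cap L^2((0,T);W_0^{1,2}(\Om))
\end{equation}
with initial value $(u_0,v_0)$ which solves
\begin{equation}\label{lin}
u_t=v,\qquad v_t=(bv_x+au_x-F)_x
\qquad\mbox{in } \mathcal{D}'(Q_T).
\end{equation}
For all $t\in[0,T]$ and $\vp\in C_0^\infty(\Om\times[0,T])$, it satisfies
\begin{align}
E(u(t),v(t))+\int_0^t\!\io(bv_x^2-Fv_x) &= E(u_0,v_0), \label{mech}\\
\io v(T)\vp(T)-\io v_0\vp(0) &= \int_0^T\!\!\io\big\{v\vp_t-(bv_x+au_x-F)\vp_x\big\}, \label{weakv}\\
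\int_0^T\!\!\io bv_x^2 &\le 2E(u_0,v_0)+\frac1{k_\gamma}\int_0^T\!\!\io F^2. \label{diss}
\end{align}
\end{lem}
\proof
Let $H:=W_0^{1,2}(\Om)\times L^2(\Om)$ and $V:=W_0^{1,2}(\Om)\times W_0^{1,2}(\Om)$, with the Hilbert norms given by
$\|U\|_H^2:=2E(u,v)$ and $\|U\|_V^2:=\|U\|_H^2+\io v_x^2$ for $U=(u,v)$. For $W=(\phi,\psi)\in V$ put
\[
B(t;U,W):=\io b(\cdot,t)v_x\psi_x+a\io(u_x\psi_x-v_x\phi_x),
\qquad
\langle\Lambda(t),W\rangle:=\io F(\cdot,t)\psi_x .
\]
These forms are uniformly bounded on $V\times V$, and
\[
B(t;U,U)=\io b(\cdot,t)v_x^2\ge k_\gamma\|U\|_V^2-k_\gamma\|U\|_H^2,
\]
so Theorem \ref{lions} applies.
Here $V^\star=W_0^{1,2}(\Om)\times(W_0^{1,2}(\Om))^\star$, and (\ref{abstract}) reads
\[
a\io(u_t-v)_x\phi_x+\langle v_t,\psi\rangle+\io(bv_x+au_x-F)\psi_x=0
\qquad\mbox{for all } (\phi,\psi)\in V,
\]
which is (\ref{lin}). Conversely, every solution of (\ref{lin}) in the class (\ref{class}) has
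$(u_t,v_t)\in L^2((0,T);V^\star)$ and thus solves (\ref{abstract}). This proves existence and uniqueness.

The choices $W=U$ and $W=(0,\vp)$ in (\ref{parts}) give (\ref{mech}) and (\ref{weakv}).
Finally, (\ref{diss}) follows from (\ref{mech}) and Young's inequality in the form
\begin{equation}\label{young}
|Fv_x|\le\frac12bv_x^2+\frac1{2k_\gamma}F^2,
\end{equation}
because $E\ge0$.
\qed

The estimate (\ref{diss}) controls both the size of the heat source and its dependence on the temperature.

\begin{lem}\label{source}
Fix $T>0$, $u_0\in W_0^{1,2}(\Om)$ and $v_0\in L^2(\Om)$. For $\theta\in L^p(Q_T)$ let $(u,v)$ be the solution from
Lemma \ref{wave} with $b=\gamma(\theta)$ and $F=f(\theta)$, and set
\[
\cN(\theta):=\big(\gamma(\theta)v_x-f(\theta)\big)\,v_x .
\]
Then $\cN:L^p(Q_T)\to L^1(Q_T)$ is continuous, and
\begin{equation}\label{Nbound}
\|\cN(\theta)\|_{L^1(Q_T)}\le 3E(u_0,v_0)+\frac{8K_f^2}{k_\gamma}\Big(LT+\|\theta\|_{L^p(Q_T)}^p\Big).
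\end{equation}
\end{lem}
\proof
By (\ref{growth}) we have $f(\theta)\in L^2(Q_T)$, so $\cN$ is well-defined. By (\ref{young}),
$|\cN(\theta)|\le\frac32\gamma(\theta)v_x^2+\frac1{2k_\gamma}f^2(\theta)$, and hence (\ref{diss}) and (\ref{growth}) yield (\ref{Nbound}).

Now let $\theta_j\to\theta$ in $L^p(Q_T)$, with associated solutions $(u_j,v_j)$ and $(u,v)$.
As the sequence is arbitrary, it suffices to prove that $\cN(\theta_j)\to\cN(\theta)$ along a subsequence.
We may therefore assume that $\theta_j\to\theta$ a.e., and that the $|\theta_j|$ have a common majorant in $L^p(Q_T)$.
The difference $(u_j-u,v_j-v)$ solves (\ref{lin}) with zero initial data, with $b=\gamma(\theta_j)$, and with $F$ replaced by
\[
F_j:=f(\theta_j)-f(\theta)-\big(\gamma(\theta_j)-\gamma(\theta)\big)v_x .
\]
By (\ref{growth}) and dominated convergence, both $f(\theta_j)-f(\theta)$ and $(\gamma(\theta_j)-\gamma(\theta))v_x$ tend to zero
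in $L^2(Q_T)$. Thus (\ref{diss}) shows that
\[
k_\gamma\|v_{jx}-v_x\|_{L^2(Q_T)}\le\|F_j\|_{L^2(Q_T)}\to0 .
\]
Consequently also
\[
\big(\gamma(\theta_j)v_{jx}-f(\theta_j)\big)-\big(\gamma(\theta)v_x-f(\theta)\big)
=\gamma(\theta_j)(v_{jx}-v_x)-F_j\to0
\qquad\mbox{in } L^2(Q_T).
\]
So both factors of $\cN(\theta_j)$ converge in $L^2(Q_T)$ to those of $\cN(\theta)$, and the products converge in $L^1(Q_T)$.
\qed

\section{The heat equation with integrable data}\label{s3}

The facts in this section belong to the linear $L^1$ theory (cf.\ \cite{baras_pierre}, \cite{boccardo_gallouet}).
On an interval they can be read off from the periodic heat kernel
\[
G(x,t):=\sum_{k\in\mathbb{Z}}\Gamma(x-2kL,t),
\qquad
\Gamma(x,t):=\frac1{\sqrt{4\pi t}}\,e^{-\frac{x^2}{4t}} .
\]
Write $P_T:=(-L,L)\times(0,T)$. On $P_1$ we have $|x-2kL|\ge|k|L$, so the sum over $k\ne0$ and its $x$-derivative are bounded there.
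For the remaining term, scaling gives
\[
\int_\R\Gamma^q(x,t)\,dx=c(q)\,t^{-\frac{q-1}2}
\qquad\mbox{and}\qquad
\int_\R|\Gamma_x(x,t)|^r\,dx=\tilde c(r)\,t^{-(r-\frac12)} .
\]
Therefore
\begin{equation}\label{kernel}
G\in L^q(P_1) \quad\mbox{for all } q\in[1,3)
\qquad\mbox{and}\qquad
G_x\in L^r(P_1) \quad\mbox{for all } r\in[1,\tfrac32).
\end{equation}
For $T\in(0,1]$ let $X_T:=L^1(\Om)\times L^1(Q_T)$, normed by the sum of the two norms.
We extend each $(\Theta_0,h)\in X_T$ so as to be even and $2L$-periodic in $x$.
For a kernel $Z$ which is $2L$-periodic in $x$ and integrable on $P_T$, we then define
\[
S_Z(\Theta_0,h)(x,t):=\int_{-L}^LZ(x-y,t)\Theta_0(y)\,dy+\int_0^t\!\!\int_{-L}^LZ(x-y,t-s)h(y,s)\,dy\,ds,
\]
and we abbreviate $S:=S_G$.
Data in the dense subspace $C_0^\infty(\Om)\times C_0^\infty(Q_T)$ of $X_T$ will be called {\em smooth}.
For these, $\Theta=S(\Theta_0,h)$ is Duhamel's formula for the heat equation on $\R$. So $\Theta$ is smooth on $\R\times[0,T]$,
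and being even and $2L$-periodic, it solves
\begin{equation}\label{heat}
\Theta_t=\Theta_{xx}+h \quad\mbox{in } Q_T,
\qquad
\Theta_x=0 \quad\mbox{on } \partial\Om\times(0,T),
\qquad
\Theta(0)=\Theta_0 .
\end{equation}

\begin{lem}\label{duhamel}
Let $T\in(0,1]$, $q\in[1,3)$ and $r\in[1,\frac32)$. Then the linear operator $S:X_T\to L^q(Q_T)$ is compact, with norm at most
$2\|G\|_{L^q(P_T)}$. It is also bounded from $X_T$ into $C^0([0,T];L^1(\Om))$ and into $L^r((0,T);W^{1,r}(\Om))$.
For all $(\Theta_0,h)\in X_T$, the function $\Theta=S(\Theta_0,h)$ satisfies $\Theta(0)=\Theta_0$ and
\begin{equation}\label{weakT}
\io\Theta(t)\vp(t)-\io\Theta_0\vp(0)=\int_0^t\!\io\big\{\Theta\vp_t-\Theta_x\vp_x+h\vp\big\}
\end{equation}
whenever $t\in[0,T]$ and $\vp\in C^\infty(\bom\times[0,T])$.
\end{lem}
\proof
Set $Z:=0$ for $t\le0$. For $y\in\R$ and $s\ge0$, the norm of the translate $Z(\cdot-y,\cdot-s)$ in $L^q(Q_T)$ is at most
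$\|Z\|_{L^q(P_T)}$. Minkowski's integral inequality thus gives
\begin{equation}\label{mink}
\|S_Z(\Theta_0,h)\|_{L^q(Q_T)}\le2\|Z\|_{L^q(P_T)}\|(\Theta_0,h)\|_{X_T},
\end{equation}
which for $Z=G$ is the claimed norm bound.
If $Z$ is the periodic extension of a function in $C_0^\infty(P_T)$, then $S_Z$ is bounded from $X_T$ into $C^1(\overline{Q_T})$,
and hence compact into $L^q(Q_T)$ by the Arzel\`a--Ascoli theorem.
By (\ref{kernel}), such kernels approximate $G$ in $L^q(P_T)$. So (\ref{mink}), applied to $G-Z$, shows that $S$ is a
limit of compact operators in the operator norm, and therefore compact.

For smooth data we have $\Theta_x=S_{G_x}(\Theta_0,h)$. From (\ref{mink}), and from $G\ge0$ and $\int_{-L}^LG(x,t)\,dx=1$, we obtain
\[
\|\Theta_x\|_{L^r(Q_T)}\le2\|G_x\|_{L^r(P_T)}\|(\Theta_0,h)\|_{X_T}
\quad\mbox{and}\quad
\max_{t\in[0,T]}\|\Theta(t)\|_{L^1(\Om)}\le2\|(\Theta_0,h)\|_{X_T},
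\]
while (\ref{heat}) yields $\Theta(0)=\Theta_0$ and (\ref{weakT}). By density, these bounds and identities extend to all of $X_T$.
\qed

We also need a minimum principle in which the source is required to have a sign only where the solution is negative.
It follows by the usual test with the derivative of a convex function.

\begin{lem}\label{sign}
Let $T\in(0,1]$, $(\Theta_0,h)\in X_T$ and $\Theta=S(\Theta_0,h)$. If $\Theta_0\ge0$ a.e.\ in $\Om$ and $h\ge0$ a.e.\ in $\{\Theta<0\}$,
then $\Theta(t)\ge0$ a.e.\ in $\Om$ for every $t\in[0,T]$.
\end{lem}
\proof
Let $\Psi(\xi):=\xi_--\arctan\xi_-$, where $\xi_-:=\max\{-\xi,0\}$. Then $\Psi\in C^2(\R)$ is convex with $-1\le\Psi'\le0$.
It vanishes on $[0,\infty)$ and is positive on $(-\infty,0)$.
Choose smooth data $(\Theta_{0j},h_j)\to(\Theta_0,h)$ in $X_T$. By Lemma \ref{duhamel}, $\Theta_j:=S(\Theta_{0j},h_j)$ converges to $\Theta$
in $C^0([0,T];L^1(\Om))$, and along a subsequence also a.e.\ in $Q_T$.
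Testing (\ref{heat}) by $\Psi'(\Theta_j)$ and discarding $-\io\Psi''(\Theta_j)\Theta_{jx}^2\le0$, we find that
\[
\io\Psi(\Theta_j(t))\le\io\Psi(\Theta_{0j})+\int_0^t\!\io\Psi'(\Theta_j)h_j
\qquad\mbox{for all } t\in[0,T].
\]
Here $\Psi$ is Lipschitz continuous, and $\Psi'(\Theta_j)h_j\to\Psi'(\Theta)h$ in $L^1(Q_T)$ because $\Psi'$ is bounded and continuous.
Since $\Psi(\Theta_0)=0$ and $\Psi'(\Theta)h\le0$ a.e., the limit $j\to\infty$ gives $\io\Psi(\Theta(t))\le0$, that is, $\Theta(t)\ge0$.
\qed

\section{Local solutions and their continuation. Proof of Theorem \ref{main}}\label{s4}

By Schauder's theorem (\cite[Corollary 11.2]{gilbarg_trudinger}), a continuous self-map of a nonempty closed convex subset of a Banach space
has a fixed point if its image is relatively compact. This now yields solutions whose lifespan is controlled by the energy.

\begin{lem}\label{local}
For each $M\ge0$ there exists $T=T(M)\in(0,1]$ with the following property. Suppose that
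\begin{equation}\label{data}
u_0\in W_0^{1,2}(\Om),\quad v_0\in L^2(\Om),\quad 0\le\Theta_0\in L^1(\Om)
\quad\mbox{and}\quad E(u_0,v_0)+\io\Theta_0\le M .
\end{equation}
Then there is a triple $(u,v,\Theta)$ with $\Theta\in L^p(Q_T)$ such that $(u,v)$ is the solution from Lemma \ref{wave} for
$b=\gamma(\Theta)$ and $F=f(\Theta)$, and such that $\Theta=S(\Theta_0,h)$ for $h=\gamma(\Theta)v_x^2-f(\Theta)v_x\in L^1(Q_T)$.
For every $t\in[0,T]$ it satisfies
\begin{equation}\label{cons}
\Theta(t)\ge0
\qquad\mbox{and}\qquad
E(u(t),v(t))+\io\Theta(t)=E(u_0,v_0)+\io\Theta_0 .
\end{equation}
\end{lem}
\proof
Let $c_1:=3M+\frac{8K_f^2}{k_\gamma}(L+1)$. Since $p<3$, (\ref{kernel}) allows us to fix $T\in(0,1]$ so small that
\[
2c_1\|G\|_{L^p(P_T)}\le1 .
\]
On the closed unit ball $\mathcal{B}$ of $L^p(Q_T)$ we define
\[
\Phi(\theta):=S\big(\Theta_0,\cN(\theta)\big).
\]
By (\ref{Nbound}) and (\ref{data}), $\|(\Theta_0,\cN(\theta))\|_{X_T}\le c_1$ for all $\theta\in\mathcal{B}$.
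Hence Lemma \ref{duhamel} shows that $\Phi(\mathcal{B})$ is a relatively compact subset of $\mathcal{B}$, and $\Phi$ is continuous by
Lemma \ref{source}. Let $\Theta$ be a fixed point of $\Phi$, and let $(u,v)$ be the pair used to define $h:=\cN(\Theta)$.

On $\{\Theta<0\}$ we have $f(\Theta)=0$ and thus $h=\gamma(\Theta)v_x^2\ge0$. So Lemma \ref{sign} gives the first part of (\ref{cons}).
The second follows on adding (\ref{mech}) to (\ref{weakT}) with $\vp\equiv1$, because the terms $\int_0^t\!\io h$ cancel.
\qed

It remains to join such local solutions together.

{\sc Proof} of Theorem \ref{main}. \quad
Let $v_0:=u_{0t}$, $M:=E(u_0,v_0)+\io\Theta_0$ and $T:=T(M)$. Lemma \ref{local} provides a triple $(u,v,\Theta)$ on $[0,T]$.
By (\ref{cons}), its value at $t=T$ again satisfies (\ref{data}) with the same $M$.
We can therefore apply the lemma successively on all the intervals $[nT,(n+1)T]$, $n=0,1,2,\dots$, and obtain
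\[
(u,v,\Theta)\in C^0\big([0,\infty);W_0^{1,2}(\Om)\times L^2(\Om)\times L^1(\Om)\big)
\]
with initial value $(u_0,u_{0t},\Theta_0)$, with $\Theta\ge0$, and with $E(u,v)+\io\Theta\equiv M$.
As $u$ is continuous at the times $nT$, the identity $u_t=v$ holds on all of $\Om\times(0,\infty)$.

The three terms in (\ref{energy}) are nonnegative and sum to $M$, which gives the three $L^\infty$ statements in (\ref{reg}).
Continuity of $u$ on $\bom\times[0,\infty)$ follows from $W_0^{1,2}(\Om)\hookrightarrow C^0(\bom)$.
The remaining statements in (\ref{reg}) are local in time, and they hold on each $[nT,(n+1)T]$ by Lemmas \ref{wave} and \ref{duhamel}.
In view of (\ref{growth}), both $u_{xt}$ and $f(\Theta)$ thus lie in $L^2_{loc}(\bom\times[0,\infty))$.
Since $\gamma$ is bounded, all integrability requirements of Definition \ref{dw} are met.

Finally, let $\vp$ be a test function as in (\ref{wu}) or (\ref{wt}). We write down (\ref{weakv}) or (\ref{weakT}), respectively,
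on each $[nT,(n+1)T]$ and sum over $n$. Only finitely many of these identities are nontrivial, and the terms at the times $nT$
with $n\ge1$ cancel. What remains is (\ref{wu}) in the first case and (\ref{wt}) in the second.
\qed

\begin{thebibliography}{99}
\small

\bibitem{baras_pierre}
{\sc Baras, P., Pierre, M.:} Probl\`emes paraboliques semi-lin\'eaires avec donn\'ees mesures.
Applicable Anal. {\bf 18}, 111--149 (1984)

\bibitem{blanchard_guibe}
{\sc Blanchard, D., Guib\'e, O.:} Existence of a solution for a nonlinear system in thermoviscoelasticity.
Adv. Differential Equations {\bf 5}, 1221--1252 (2000)

\bibitem{boccardo_gallouet}
{\sc Boccardo, L., Gallou\"et, T.:} Non-linear elliptic and parabolic equations involving measure data.
J. Funct. Anal. {\bf 87}, 149--169 (1989)

\bibitem{brezis}
{\sc Brezis, H.:} Functional Analysis, Sobolev Spaces and Partial Differential Equations.
Springer, New York, 2011

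\bibitem{cazenave_haraux}
{\sc Cazenave, T., Haraux, A.:} An Introduction to Semilinear Evolution Equations.
Clarendon Press, Oxford, 1998

\bibitem{dafermos}
{\sc Dafermos, C.M.:} Global smooth solutions to the initial-boundary value problem for the equations of one-dimensional
nonlinear thermoviscoelasticity. SIAM J. Math. Anal. {\bf 13}, 397--408 (1982)

\bibitem{dafermos_hsiao}
{\sc Dafermos, C.M., Hsiao, L.:} Global smooth thermomechanical processes in one-dimensional nonlinear thermoviscoelasticity.
Nonlinear Anal. {\bf 6}, 435--454 (1982)

\bibitem{dautray_lions}
{\sc Dautray, R., Lions, J.-L.:} Mathematical Analysis and Numerical Methods for Science and Technology. Vol.~5: Evolution Problems I.
Springer, Berlin, 1992

\bibitem{dier_ouhabaz}
{\sc Dier, D., Ouhabaz, E.M.:} Maximal regularity for non-autonomous second order Cauchy problems.
Integral Equations Operator Theory {\bf 78}, 427--450 (2014); arXiv:1311.1902

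\bibitem{gilbarg_trudinger}
{\sc Gilbarg, D., Trudinger, N.S.:} Elliptic Partial Differential Equations of Second Order.
Springer, Berlin, 2001

\bibitem{ma_guo}
{\sc Ma, C., Guo, B.:} Large-data solutions in multi-dimensional thermoviscoelasticity with temperature-dependent viscosities.
Preprint, arXiv:2603.09594 (2026)

\bibitem{meyer}
{\sc Meyer, F.:} Global smooth solutions in a one-dimensional thermoviscoelastic model with temperature-dependent parameters.
Electron. J. Qual. Theory Differ. Equ. {\bf 2026}, No.~28, 1--19

\bibitem{roubicek}
{\sc Roub\'{\i}\v{c}ek, T.:} Thermo-visco-elasticity at small strains with $L^1$-data.
Quart. Appl. Math. {\bf 67}, 47--71 (2009)

\bibitem{winkler}
{\sc Winkler, M.:} Large-data solutions in one-dimensional thermoviscoelasticity involving temperature-dependent viscosities.
Z. Angew. Math. Phys. {\bf 76} (2025); arXiv:2504.20480

\bibitem{winkler_regular}
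{\sc Winkler, M.:} Large-data regular solutions in a one-dimensional thermoviscoelastic evolution problem involving
temperature-dependent viscosities. J. Evol. Equ. {\bf 25}, Article 108 (2025)

\end{thebibliography}
\end{document}
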